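\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbf D}
\newcommand{\hh}{\mathbf h}
\newcommand{\GL}{\mathrm{GL}}
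\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\hyp}[1]{{\normalfont(\textsc{#1})}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title{A short proof of the congruence ideal bound for $p$-adic families of Yoshida lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsieh and Palvannan proved that the congruence ideal of the Yoshida lift of two Hida families divides the characteristic ideal of a non-primitive Rankin--Selberg Selmer group. We give a short proof, which takes place in the product of the classical Galois representations and starts from their ordinary flags. It needs no theory of pseudocharacters, no interpolation of the ordinary filtration and no control theorem for Selmer groups. One inclusion of ideals yields both this theorem and their rigidity theorem. We also deduce their pseudo-cyclicity theorem from a local computation at $p$.
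\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Ribet \cite{Rib} showed that a congruence between modular forms with reducible and irreducible Galois representations produces a non-split extension. Mazur--Wiles \cite{MW} and Wiles \cite{Wil90} used Fitting ideals to turn this into a lower bound for Selmer groups. Urban \cite{Urb99,Urb01} and Bella\"iche--Chenevier \cite{BC} carried the method to higher dimension. For a Rankin--Selberg product the reducible forms are the lifts of Yoshida \cite{Yos}. They were used in fixed weight by Agarwal--Klosin \cite{AK} and B\"ocherer--Dummigan--Schulze-Pillot \cite{BDS}, and in Hida families by Hsieh--Palvannan \cite{HP}. Deo--Palvannan \cite{DP} have since applied similar machinery to stable Yoshida lifts.

The main result of \cite{HP} bounds a Selmer group from below by a congruence ideal (Theorem~\ref{T2} below). It comes with a rigidity theorem and a pseudo-cyclicity theorem (Theorems~\ref{T1} and~\ref{T3}). We reprove all three, adding no hypothesis and using no result of \cite{HP}.

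The proof in \cite{HP} passes from the Galois representations of classical Siegel forms to a pseudocharacter over the Hecke algebra $\T$, which forgets the ordinary flags. It rebuilds a matrix algebra using \cite{BC}, recovers an integral flag by a density argument and Gaussian elimination, constructs classes modulo the congruence ideal, and transfers them by a control theorem. Three changes remove these steps.
\begin{enumerate}[label=(\alph*)]
\item We keep the classical representations and take their product, which is already triangular at $p$. A \emph{triangular} change of basis puts it in block form. The flag survives, and the Selmer condition becomes the vanishing of a column.
\item The product ring is not Noetherian, but multiplying one off-diagonal block by the other brings it back into $\T$. This gives all the finiteness and continuity we need.
\item We take the Fitting ideal over the whole of $\T$ and specialize last. The resulting inclusion (Proposition~\ref{key}) gives Theorem~\ref{T2} when applied to the Yoshida family, and Theorem~\ref{T1} when applied to one Yoshida lift.
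\end{enumerate}

The ingredients have precedents. Block algebras and the cocycle attached to an off-diagonal block go back to \cite{Wil90,Urb99,BC}, and our injectivity argument is that of \cite[Theorem 1.5.5]{BC}. Carayol \cite{Car94} descends a product of representations to its trace ring in the residually irreducible case. Idempotents coming from a decomposition group appear, in dimension two, in work of Wake--Wang-Erickson \cite{WWE}. The automorphic inputs, stated in Section~\ref{inputs}, are those of \cite{HP}. So is the idea of recognizing reducible branches by the Skinner--Wiles theorem (Proposition~\ref{modular}). For Theorem~\ref{T3} we intersect the two Selmer groups, as in Lei--Palvannan \cite{LP}, whereas \cite{HP} adds their local conditions. This avoids all global rank computations.

\subsection{Hida families of elliptic modular forms}
Fix an odd prime $p$ and the ring of integers $\OO$ of a large finite extension of $\Q_p$, with residue field $\mathbb F$. Write $\eps$ for the cyclotomic character, $\langle\eps\rangle$ for its pro-$p$ part, and $\Gamma$ for the Galois group of the cyclotomic $\Z_p$-extension of $\Q$. For a cuspidal Hida family $\F$, let $\II_\F$ be the normalization of its component of the Hecke algebra (see Theorem~\ref{hida}). This ring is finite over $\OO[[\Gamma]]$, and its tautological character $\kappa_\F$ specializes to $\langle\eps\rangle^k$ in weight $k$. The Galois representation $\rho_\F$ has determinant $\chi_\F\eps^{-1}\kappa_\F$ with $\chi_\F$ of finite order.

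Fix two families $\F,\G$, passing through ordinary newforms $f_0,g_0$ of level prime to $p$ and weights $k_{f_0},k_{g_0}\geq2$. We take $\OO$ large enough that both specializations are $\OO$-valued. The following conditions from \cite{HP} are in force throughout.

\begin{hypothesis}\label{standing}\mbox{}
\begin{itemize}[leftmargin=8em]
\item[\hyp{Irr}] $\bar\rho_\F$ and $\bar\rho_\G$ are irreducible.
\item[\hyp{$p$-Dist-GSp4}] The four characters occurring in $\bar\rho_\F\oplus\bar\rho_\G$ locally at $p$ are distinct.
\item[\hyp{Yos-Neb}] $\chi_\F=\chi_\G$.
\item[\hyp{Yos-Det}] $m:=(k_{f_0}-k_{g_0})/2$ is an integer divisible by $p-1$.
\item[\hyp{Yos-disc}] $f_0$ and $g_0$ are both discrete series at some finite prime.
\item[\hyp{CT}] $k_{f_0}>k_{g_0}$.
\end{itemize}
\end{hypothesis}

Thus $\bar\rho_\F$ and $\bar\rho_\G$ are non-isomorphic and, being odd, absolutely irreducible. Let $\II$ be the normalization of $\II_\F\hat\otimes_\OO\II_\G$, which is a domain (Lemma~\ref{domain}). Let $L_\F,L_\G$ be the free $\II$-modules of rank two carrying $\rho_\F,\rho_\G$. Let $L_\F^+,L_\G^+$ be their ordinary lines, that is, the rank one direct summands with unramified quotient at $p$. Put $L_\G^\dagger=L_\G\otimes\sqrt{\kappa_\F/\kappa_\G}$.

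\subsection{Selmer groups in the Rankin--Selberg setting}\label{selmer}
Let $S$ be a finite set of places containing $p$, $\infty$ and the primes dividing the levels of $f_0$ and $g_0$, and put $\Sigma_0=S\setminus\{p\}$. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$, and let $G_p\supset I_p$ be the decomposition and inertia groups at $p$.

A \emph{coefficient ring} is a complete Noetherian local $\OO$-algebra $A$ with finite residue field. Let $L_1,L_2$ be continuous representations of $G_S$, free of rank two over $A$, and let $L_1^+\subset L_1$ be a $G_p$-stable direct summand of rank one. Writing $\vee$ for the Pontryagin dual, set
\begin{gather*}
D=\Hom_A(L_1,L_2)\otimes_AA^\vee,\qquad D^+=\Hom_A(L_1/L_1^+,L_2)\otimes_AA^\vee,\\
\Sel^{\Sigma_0}(L_1,L_2)=\ker\big(H^1(G_S,D)\to H^1(I_p,D/D^+)\big).
\end{gather*}
The dual of this group is finitely generated over $A$ \cite[\S3]{Gre}. The group denoted $\Sel^{\Sigma_0}_{\rho_{4,2}}(\Q)$ in \cite{HP} is $\Sel^{\Sigma_0}(L_\F,L_\G^\dagger)$.

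\subsection{Hida families of Siegel modular forms}
Let $\Lambda=\OO[[\Gamma\times\Gamma]]$, with tautological characters $\kappa_1,\kappa_2$ that specialize to $\langle\eps\rangle^{k_1},\langle\eps\rangle^{k_2}$ in weight $(k_1,k_2)$. Consider the Hecke algebra of ordinary $\Lambda$-adic Siegel cusp forms of genus two and tame level supported in $\Sigma_0$ \cite{Hid02,Pil12}. It acts faithfully on a finite free $\Lambda$-module. Each local component is generated over $\Lambda$ by two units $U_{\mathcal P},U_{\mathcal Q}$ and by $T_\ell,R_\ell,S_\ell^{\pm1}$ for $\ell\notin S$. The Hecke polynomial at $\ell$ is
\[Q_\ell(X)=X^4-T_\ell X^3+\ell\big(R_\ell+(\ell^2+1)S_\ell\big)X^2-\ell^3T_\ell S_\ell X+\ell^6S_\ell^2.\]
Choose a tame level at which the Yoshida lift of $(f_0,g_0)$ occurs. It defines an $\OO$-valued eigensystem $\lambda_0$ of weight $(k_{f_0}-m,\,m+2)$. If $\alpha_{f_0},\alpha_{g_0}$ are the unit roots at $p$, then
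\begin{equation}\label{lambda0}
\begin{aligned}
\lambda_0(T_\ell)&=\tr(\rho_{f_0}\oplus\rho_{g_0}\eps^m)(\Frob_\ell),&\qquad \lambda_0(U_{\mathcal P})&=\alpha_{f_0},\\
\lambda_0(\ell^3S_\ell)&=\det\rho_{f_0}(\Frob_\ell),& \lambda_0(U_{\mathcal Q})&=\alpha_{f_0}\alpha_{g_0}.
\end{aligned}
\end{equation}
The conditions \hyp{Yos-disc} and \hyp{CT} enter only through the existence of $\lambda_0$.

Let $(\T,\m)$ be the local component through $\lambda_0$, taken modulo its nilradical. (The nilradical is known to vanish, but it does not affect any statement below.) A \emph{branch} is a minimal prime $\eta$ of $\T$. Each $\T/\eta$ is a finite extension of $\Lambda$, and we write $(\T/\eta)^\sim$ for its normalization.

\begin{definition}
A branch $\eta$ is a \emph{Yoshida branch} if there are Hida families $\F',\G'$ and embeddings of $\II_{\F'},\II_{\G'}$ in the fraction field of $\T/\eta$ under which
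\[T_\ell=\tr\big(\rho_{\F'}\oplus\rho_{\G'}\sqrt{\kappa_{\F'}/\kappa_{\G'}}\big)(\Frob_\ell)\qquad\text{for all }\ell\notin S.\]
The remaining branches are \emph{stable}.
\end{definition}

Fix a branch $\eta_0\subset\ker\lambda_0$, and put $\T_\Y=\T/\eta_0$.

\subsection{Rigidity: Theorem \ref{T1}}
Let $L_{f_0},L_{g_0}$ be the $\OO$-lattices of $\rho_{f_0},\rho_{g_0}$.

\begin{Theorem}\label{T1}
Assume \hyp{Tor}: the group $\Sel^{\Sigma_0}(L_{f_0},L_{g_0}\otimes\eps^m)$ is finite. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a natural isomorphism of $\OO$-algebras $\T_\Y^\sim\cong\II$, and the resulting map $\lambda_\Y:\T\to\II$ sends $T_\ell$ to the trace of $\Frob_\ell$ on $L_\F\oplus L_\G^\dagger$ for all $\ell\notin S$.
\item $\eta_0$ is the only branch contained in $\ker\lambda_0$.
\end{enumerate}
\end{Theorem}

\subsection{The congruence ideal and the Selmer group: Theorem \ref{T2}}
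Let $\mathfrak s$ be the intersection of the stable branches, so that $\T/\mathfrak s$ is the stable component $\T^{\rm st}$ of \cite{HP}. The \emph{congruence ideal} $\CC$ is the ideal of $\T_\Y^\sim$ generated by the image of $\mathfrak s$.

\begin{Theorem}\label{T2}
Assume \hyp{Yos-Exist}: the conclusion of Theorem \ref{T1}\textup{(i)} holds. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The four-dimensional Galois representation of every stable branch is absolutely irreducible.
\item $\Fitt_\II\big(\Sel^{\Sigma_0}(L_\F,L_\G^\dagger)^\vee\big)\subset\CC$. In particular,
\[\Div\big(\Sel^{\Sigma_0}(L_\F,L_\G^\dagger)^\vee\big)\geq\Div(\CC).\]
\end{enumerate}
\end{Theorem}

Here the divisor of a module records its lengths, possibly infinite, at the height one primes, and $\Div(\CC)$ is the divisor of $\II/\CC$. If there is no stable branch, then $\CC=\II$; this case is excluded in \cite{HP}.

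\subsection{Pseudo-cyclicity: Theorem \ref{T3}}
Let $\tilde\kappa$ be the tautological character of the new variable in $\II[[\Gamma]]$, and put
\[\bD=\Hom_\II(L_\F,L_\G)\otimes_\II\II[[\Gamma]]^\vee(\tilde\kappa^{-1}).\]
Define $\bD_\F,\bD_\G\subset\bD$ in the same way from $\Hom_\II(L_\F/L_\F^+,L_\G)$ and $\Hom_\II(L_\F,L_\G^+)$. For $\star\in\{\F,\G\}$, the primitive Selmer group $\Sel_\star$ consists of the classes in $H^1(G_S,\bD)$ that are locally trivial on $\Sigma_0$ and die in $H^1(I_p,\bD/\bD_\star)$.

\begin{Theorem}\label{T3}
Assume \hyp{GCD}: no height one prime of $\II[[\Gamma]]$ lies in the supports of both $\Sel_\F^\vee$ and $\Sel_\G^\vee$. Then both modules become cyclic after localization at any height one prime.
\end{Theorem}

\subsection*{Notations}
Frobenius elements are arithmetic. A bar denotes reduction modulo the maximal ideal, and $\Fitt$ is the zeroth Fitting ideal. Representations, characters and traces are extended linearly to group rings.

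\section{Hecke eigensystems and associated Galois representations}

\subsection{Results from the literature}\label{inputs}
Call a weight $(k_1,k_2)$ \emph{regular} if $k_1>k_2>3$ and $(k_1,k_2)\equiv(k_{f_0},2)$ modulo $p-1$. By \hyp{Yos-Det}, this is the congruence class of the weight of $\lambda_0$. A \emph{regular point} is an $\OO$-algebra map $x:\T\to\Qp$ lying over a regular weight.

Let $\psi_0,\psi_1:G_p\to\T^\times$ be the unramified characters sending $\Frob_p$ to $U_{\mathcal P}$ and $U_{\mathcal Q}/U_{\mathcal P}$. Let $\theta=\kappa_2\langle\eps\rangle^{-2}$. This character of $G_S$ is trivial modulo $\m$, and it specializes to $\eps^{k_2-2}$ at a regular point.

\begin{theorem}[Hida, Pilloni, Taylor, Laumon, Weissauer, Urban]\label{siegel}
A regular point $x$ of weight $(k_1,k_2)$ has a continuous representation $\rho_x:G_S\to\GL_4(\Qp)$ and a continuous character $\nu_x$ of $G_S$ with the following properties.
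\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\ell\notin S$, the characteristic polynomial of $\rho_x(\Frob_\ell)$ is $x(Q_\ell)$, and $\nu_x(\Frob_\ell)=x(\ell^3S_\ell)$. On $I_p$ we have $\nu_x=\eps^{k_1+k_2-3}$.
\item In a suitable basis $\rho_x|_{G_p}$ is upper triangular, with diagonal
\[\nu_x/x(\psi_0),\qquad\nu_x/x(\psi_1\theta),\qquad x(\psi_1\theta),\qquad x(\psi_0).\]
\end{enumerate}
\end{theorem}

\begin{proof}[References]
By control and classicality \cite{Hid02,Pil11,Pil12,BPS}, $x$ comes from an ordinary cuspidal representation $\varPi$ of Iwahori level at $p$. Part (i) is due to \cite{Tay,Lau,Wei}, with $\nu_x$ given by the central character. The Hecke parameters of $\varPi_p$ have slopes $0$, $k_2-2$, $k_1-1$, $k_1+k_2-3$. No two differ by $1$, so the principal series containing $\varPi_p$ is irreducible \cite{ST}, and $\varPi_p$ is unramified. For stable $\varPi$, part (ii) is then \cite[Theorem 1, Corollary 1]{Urb05}. In regular weight the only other possibility is a Yoshida lift \cite{GT}. In that case the slopes force both elliptic forms to be ordinary, and (ii) follows from its analogue for $\GL_2$ \cite{Wil88}.
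\end{proof}

\begin{theorem}[Skinner--Wiles]\label{SW}
Let $r:G_S\to\GL_2(\Qp)$ be continuous. Suppose that $\bar r$ is irreducible and modular, with two distinct characters on $G_p$. Suppose that $r|_{G_p}$ has an unramified quotient $\psi$ whose kernel is an unramified twist of $\eps^{k-1}$, with $k\geq3$. Then $r$ comes from an ordinary newform of weight $k$ with unit root $\psi(\Frob_p)$, whose level is the prime-to-$p$ conductor of $r$.
\end{theorem}

\begin{proof}[References]
The character $\eps^{1-k}\det r$ is unramified at $p$, so it has finite order, and $r$ is odd because $\bar r$ is. Modularity is therefore the main theorem of \cite{SW}. As $k\geq3$, the extension $r|_{G_p}$ is crystalline. The level and the unit root are then given by local-global compatibility \cite{Car86,Sai}.
\end{proof}

\begin{theorem}[Hida {\cite[\S1]{Hid86}}]\label{hida}
Let $N_2$ be an integer supported in $\Sigma_0$. Let $\hh$ be the algebra of operators on ordinary $\OO[[\Gamma]]$-adic elliptic cusp forms of tame level $N_2$ generated over $\OO[[\Gamma]]$ by $U_p$ and by $T_\ell,\langle\ell\rangle$ for $\ell\notin S$. It is finite and torsion-free over $\OO[[\Gamma]]$, and its minimal primes are the Hida families of conductor dividing $N_2$. An ordinary newform $f$ of weight at least $2$ and level dividing $N_2$ defines a map $\hh\to\Qp$ sending $U_p$ to the unit root. Its kernel contains exactly one minimal prime.
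\end{theorem}

We normalize the diamond operator $\langle\ell\rangle$ so that its value at $f$ is $\det\rho_f(\Frob_\ell)$.

\subsection{The product of the classical representations}
Let $K=\prod_x\Qp$, the product being over all regular points. By Lemma~\ref{dense}, $\T$ is a subring of $K$. Since $\T$ is compact, it is closed in the product topology and carries the induced topology. Using the bases of Theorem~\ref{siegel}(ii), form
\[\rho=(\rho_x)_x:G_S\to\GL_4(K),\qquad t=\tr\rho,\qquad\nu=(\nu_x)_x.\]
The functions $t$ and $\nu$ take values in $\T$ on Frobenius elements. By Chebotarev's theorem they are continuous maps $G_S\to\T$. So $\rho|_{G_p}$ is upper triangular, with $\T$-valued diagonal characters
\[\delta_1=\nu/\psi_0,\qquad\delta_2=\nu/(\psi_1\theta),\qquad\delta_3=\psi_1\theta,\qquad\delta_4=\psi_0.\]
By \eqref{lambda0}, \hyp{Yos-Det} and \hyp{Yos-Neb}, we have
\begin{equation}\label{residual}
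\bar t=\tr\bar\rho_\F+\tr\bar\rho_\G,\qquad
\bar\rho_\F|_{G_p}\cong\begin{pmatrix}\bar\delta_1&*\\0&\bar\delta_4\end{pmatrix},\qquad
\bar\rho_\G|_{G_p}\cong\begin{pmatrix}\bar\delta_2&*\\0&\bar\delta_3\end{pmatrix}.
\end{equation}
The four characters $\bar\delta_i$ are distinct by \hyp{$p$-Dist-GSp4}.

\section{Block matrices and Selmer classes}

Let $\R=\rho(\T[G_S])\subset M_4(K)$. Every element of $\R$ has trace in $\T$.

\begin{definition}
A \emph{splitting} consists of a local map $\lambda:\T\to A$ of coefficient rings and of $L_1\supset L_1^+$ and $L_2$ as in Section~\ref{selmer}, such that $L_1,L_1^+,L_2$ lift $\bar\rho_\F,\bar\delta_1,\bar\rho_\G$ respectively and $\lambda\circ t$ is the trace of $L_1\oplus L_2$.
\end{definition}

We shall use three splittings: the residual one \eqref{residual} over $\mathbb F$, the one given by $\lambda_0$ over $\OO$, and the one given by $\lambda_\Y$ over $\II$. For the last two, the trace identity extends from Frobenius elements to $G_S$ by continuity.

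\subsection{The block form}

\begin{lemma}\label{factor}
For any splitting, the action of $\T[G_S]$ on $L_1\oplus L_2$ factors through $\R$.
\end{lemma}

\begin{proof}
The map $A[G_S]\to\End_A(L_1)\times\End_A(L_2)$ is onto, by the Jacobson density theorem and Nakayama's lemma. If $\rho(r)=0$, then $rg$ has trace $\lambda(t(rg))=0$ on $L_1\oplus L_2$ for all $g\in G_S$. The trace pairing on $\End_A(L_1)\times\End_A(L_2)$ is perfect, so $r$ acts as zero.
\end{proof}

Write $v_1,\dots,v_4$ for the basis of $K^4$, and $E_{ij}$ for the matrix unit sending $v_j$ to $v_i$.

\begin{proposition}\label{units}
After an upper triangular change of basis, $\rho(\T[G_p])$ contains every $E_{ii}$, and $\R$ contains $E_{14},E_{41},E_{23},E_{32}$. Moreover, $E_{11},E_{44}$ act as rank one projectors on $\bar\rho_\F$ and as zero on $\bar\rho_\G$, while $E_{22},E_{33}$ do the reverse.
\end{proposition}

\begin{proof}
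The map $(\delta_1,\dots,\delta_4):\T[G_p]\to\T^4$ is onto, by linear independence of the $\bar\delta_i$ and Nakayama's lemma. Taking diagonals therefore maps the ring $\rho(\T[G_p])$ of triangular matrices onto $\T^4$, with nilpotent kernel. Lift the standard idempotents of $\T^4$ to orthogonal idempotents $e_1,\dots,e_4$ of this ring. The matrix $u=\sum_ie_iE_{ii}$ is upper triangular unipotent, and $e_iu=e_iE_{ii}=uE_{ii}$. After conjugating by $u$, we have $E_{ii}=\rho(\tau_i)$ for some $\tau_i\in\T[G_p]$.

By Lemma~\ref{factor}, the $\tau_i$ act on $\bar\rho_\F$ and $\bar\rho_\G$ as orthogonal idempotents. By \eqref{residual} their eigenvalues are the $\bar\delta_j(\tau_i)$, which equal $1$ for $j=i$ and $0$ otherwise. This proves the last assertion.

Since $\R\to\End(\bar\rho_\F)$ is onto, there are $r,s\in\R$ such that $E_{11}rE_{44}s$ has trace $1$ on $\bar\rho_\F$. This element kills $\bar\rho_\G$, so
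\[r_{14}s_{41}=\tr(E_{11}rE_{44}s)\in1+\m.\]
Replace $v_4$ by $s_{41}v_4$. Then $E_{44}sE_{11}$ becomes $E_{41}$, and $E_{11}rE_{44}$ becomes $E_{14}$ times a unit of $\T$. Rescale $v_3$ in the same way, using $\bar\rho_\G$.
\end{proof}

This change of basis leaves $\rho|_{G_p}$ upper triangular with the same diagonal. If $\{i,j\}$ lies in $\{1,4\}$ or in $\{2,3\}$, then $r_{ij}=\tr(rE_{ji})\in\T$ for every $r\in\R$. List the basis in the order $v_1,v_4,v_2,v_3$. Multiplying by the matrix units in $\R$, we obtain
\begin{equation}\label{block}
\R=\begin{pmatrix}M_2(\T)&M_2(B')\\M_2(B)&M_2(\T)\end{pmatrix},\qquad
\rho(g)=\begin{pmatrix}a(g)&b'(g)\\b(g)&d(g)\end{pmatrix},
\end{equation}
for some $\T$-submodules $B,B'$ of $K$. Their product $J=BB'$ is an ideal of $\T$. Triangularity says that for $\sigma\in G_p$,
\begin{equation}\label{local}
a(\sigma)=\begin{pmatrix}\delta_1(\sigma)&*\\0&\delta_4(\sigma)\end{pmatrix},\qquad
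d(\sigma)=\begin{pmatrix}\delta_2(\sigma)&*\\0&\delta_3(\sigma)\end{pmatrix},\qquad
b(\sigma)=\begin{pmatrix}0&*\\0&*\end{pmatrix}.
\end{equation}
Each entry of $a(g)$, of $d(g)$, or of $\beta'b(g)$ with $\beta'\in B'$ has the form $t(gr)$ for a fixed $r\in\T[G_S]$. These entries are therefore continuous maps $G_S\to\T$.

\begin{lemma}\label{bases}
For any splitting, $L_1$ and $L_2$ have bases in which $g\in G_S$ acts by $\lambda(a(g))$ and $\lambda(d(g))$, and the first basis vector of $L_1$ spans $L_1^+$.
\end{lemma}

\begin{proof}
The rank of an idempotent can be read modulo the maximal ideal. Hence $E_{11}+E_{44}$ is the identity on $L_1$, so $\R$ acts on $L_1$ through its upper left block, and $E_{11}L_1$ is a direct summand of rank one. As $\tau_1\in\T[G_p]$ acts on $L_1^+$ by a unit, this summand contains $L_1^+$ and so equals it. If $w$ generates it, then $w,E_{41}w$ is the required basis. For $L_2$ use $E_{22}$ and $E_{32}$.
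\end{proof}

\subsection{Producing Selmer classes}

\begin{proposition}\label{key}
For any splitting,
\[\Fitt_A\big(\Sel^{\Sigma_0}(L_1,L_2)^\vee\big)\subset\lambda(\Ann_\T J)\,A.\]
\end{proposition}

\begin{proof}
Since $\T$ is Noetherian, $J=B\beta'_1+\dots+B\beta'_n$ for some $\beta_i'\in B'$. Let $M$ be the image of the map $B\to\T^n$, $\beta\mapsto(\beta\beta'_i)_i$. It is a finitely generated $\T$-module, and $\Ann_\T M=\Ann_\T J$.

Put $\rho_1=\lambda\circ a$ and $\rho_2=\lambda\circ d$. By Lemma~\ref{bases}, $D$ is $M_2(A^\vee)$ with the action $g\cdot y=\rho_2(g)y\rho_1(g)^{-1}$, and $D^+$ consists of the matrices with zero first column. Regard $\phi\in\Hom_\T(M,A^\vee)$ as a map on $B$, apply it entrywise, and define
\[z_\phi(g)=\phi(b(g))\,\rho_1(g)^{-1}\in D.\]
The identity $b(gh)=b(g)a(h)+d(g)b(h)$ shows that $z_\phi$ is a cocycle. It is continuous, because the entries of $\beta_i'b(g)$ are continuous and $\phi$ kills the open submodule $\m^NM$ for large $N$. By \eqref{local} it maps $G_p$ into $D^+$. So its class lies in the Selmer group.

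Suppose that $z_\phi(g)=g\cdot y-y$ for some $y\in D$. Then
\[\phi(b(g))=\lambda(d(g))\,y-y\,\lambda(a(g)).\]
By linearity this holds for the blocks of every element of $\R$. By \eqref{block} we may take $a=d=0$ and $b\in M_2(B)$ arbitrary, and so $\phi=0$.

Thus $\phi\mapsto[z_\phi]$ is an $A$-linear injection of $\Hom_\T(M,A^\vee)=(M\otimes_\T A)^\vee$ into the Selmer group. Dually, $\Sel^{\Sigma_0}(L_1,L_2)^\vee$ surjects onto $M\otimes_\T A$. Its Fitting ideal therefore lies in
\[\Fitt_A(M\otimes_\T A)=\lambda(\Fitt_\T M)\,A\subset\lambda(\Ann_\T M)\,A.\qedhere\]
\end{proof}

\section{Proofs of main results}

\subsection{Branches containing $J$}

\begin{proposition}\label{modular}
Every branch $\eta$ containing $J$ is a Yoshida branch.
\end{proposition}

\begin{proof}
The entries of $a(gh)-a(g)a(h)$ and $d(gh)-d(g)d(h)$ lie in $J$. So $r_1=a$ and $r_2=d\,\theta^{-1}$ are continuous representations over $\T/\eta$. They lift $\bar\rho_\F$ and $\bar\rho_\G$ by Lemma~\ref{bases}, and $t=\tr r_1+\theta\tr r_2$ modulo $\eta$.

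Let $x$ be a regular point of $\T/\eta$. By \eqref{local}, Theorem~\ref{SW} applies to $x\circ r_1$ with $k=k_1+k_2-2$, and to $x\circ r_2$ with $k=k_1-k_2+2$. The Swan conductor at $\ell\neq p$ is unchanged by reduction modulo $p$, since wild inertia is pro-$\ell$. The conductor exponent exceeds it by at most $2$. So the levels of all the resulting newforms, and those of $f_0$ and $g_0$, divide a single integer $N_2$.

By Theorem~\ref{hida}, for $i=1,2$ these newforms together define a ring map $\varphi_i:\hh\to\prod_x\Qp$, with $x$ running over the regular points of $\T/\eta$. The target contains $\T/\eta$ by Lemma~\ref{dense}. Writing $\kappa$ for the tautological character of $\OO[[\Gamma]]$, we have
\begin{equation}\label{phi}
\begin{gathered}
\varphi_i(T_\ell)=\tr r_i(\Frob_\ell),\qquad\varphi_i(\langle\ell\rangle)=\det r_i(\Frob_\ell),\\
\varphi_1(U_p)=U_{\mathcal P},\qquad\varphi_2(U_p)=U_{\mathcal Q}/U_{\mathcal P},\qquad\varphi_1(\kappa)=\kappa_1\theta,\qquad\varphi_2(\kappa)=\kappa_1\theta^{-1}.
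\end{gathered}
\end{equation}
Hence $\varphi_i$ takes values in $\T/\eta$. It is injective on $\OO[[\Gamma]]$, so its kernel is a minimal prime. This gives two Hida families $\F',\G'$ and embeddings of $\II_{\F'},\II_{\G'}$ in $(\T/\eta)^\sim$. Under them $\tr\rho_{\F'}=\tr r_1$, $\tr\rho_{\G'}=\tr r_2$ and $\sqrt{\kappa_{\F'}/\kappa_{\G'}}=\theta$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: the branch through a Yoshida lift}
Let $\eta$ be any branch contained in $\ker\lambda_0$. Apply Proposition~\ref{key} to the splitting $(\lambda_0,L_{f_0},L_{g_0}\otimes\eps^m)$. By \hyp{Tor} the Fitting ideal is non-zero, so some $z\in\Ann_\T J$ has $\lambda_0(z)\neq0$. Then $z\notin\eta$ and $zJ=0$, whence $J\subset\eta$.

We may now use the maps $\varphi_i$ of \eqref{phi}. By Lemma~\ref{bases}, $\lambda_0\circ r_1\cong\rho_{f_0}$ and $\lambda_0\circ r_2\cong\rho_{g_0}$. Together with \eqref{lambda0}, this shows that $\lambda_0\circ\varphi_1$ and $\lambda_0\circ\varphi_2$ are the eigensystems of $f_0$ and $g_0$. So $\F'=\F$ and $\G'=\G$ by Theorem~\ref{hida}, and we obtain
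\[\iota:\II_\F\hat\otimes_\OO\II_\G\longrightarrow(\T/\eta)^\sim.\]
Since $p$ is odd, \eqref{phi} shows that $\iota$ maps the subring $\OO[[\Gamma\times\Gamma]]$ isomorphically onto $\Lambda$. The source is a domain, finite over this subring, so $\iota$ is injective.

The following identities hold in $(\T/\eta)^\sim$:
\begin{align*}
U_{\mathcal P}&=\iota\big(U_p(\F)\big),& Q_\ell(X)&=\iota\det\big(X-\Frob_\ell\mid L_\F\oplus L_\G^\dagger\big),\\
U_{\mathcal Q}&=\iota\big(U_p(\F)U_p(\G)\big),& \ell^3S_\ell&=\iota\det\rho_\F(\Frob_\ell).
\end{align*}
Those on the left come from \eqref{phi}. The identity for $Q_\ell$ holds because $t$ is the image of the trace of $L_\F\oplus L_\G^\dagger$, and traces of powers determine characteristic polynomials in characteristic zero. Its constant term and \hyp{Yos-Neb} show that the two sides of the last identity have the same square. They are congruent units and $p$ is odd, so they are equal.

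Thus $\Lambda$ and all the Hecke operators are images under $\iota$ of elements that do not depend on $\eta$. The image of $\iota$ therefore lies between $\T/\eta$ and its normalization, so $\iota$ extends to an isomorphism $\II\cong(\T/\eta)^\sim$. This proves (i). The resulting map $\T\to\II$ has kernel $\eta$ and does not depend on $\eta$. This proves (ii).\qed

\subsection{Proof of Theorem \ref{T2}: the stable branches}
Let $\eta$ be a stable branch. By Proposition~\ref{modular} there are $\beta\in B$ and $\beta'\in B'$ with $\beta\beta'\notin\eta$.

(i) Take the sixteen matrix units, multiply those in the lower left block by $\beta$, and multiply those in the upper right block by $\beta'$. The resulting elements lie in $\R$, and their Gram determinant for the trace pairing is $\pm(\beta\beta')^8\notin\eta$. Choose preimages in $\T[G_S]$. The representation attached to $\eta$ has trace $t$ modulo $\eta$, so it sends these preimages to sixteen linearly independent $4\times4$ matrices. It is therefore absolutely irreducible.

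(ii) The ideal $\Ann_\T J$ kills $\beta\beta'$, so it lies in $\eta$. As this holds for every stable branch, $\Ann_\T J\subset\mathfrak s$. Proposition~\ref{key}, applied to the splitting $(\lambda_\Y,L_\F,L_\G^\dagger)$, gives
\[\Fitt_\II\big(\Sel^{\Sigma_0}(L_\F,L_\G^\dagger)^\vee\big)\subset\lambda_\Y(\mathfrak s)\,\II=\CC.\]
At a height one prime, $\II$ localizes to a discrete valuation ring, where the length of a module is the valuation of its Fitting ideal. The inequality of divisors follows.\qed

\subsection{Proof of Theorem \ref{T3}: a local computation}
As a $G_p$-module, $\bD$ is a union of finite modules with constituents $\bar\delta_j/\bar\delta_i$, where $i\in\{1,4\}$ and $j\in\{2,3\}$. None of these is trivial. Hence $H^0(G_p,V)=0$ for every subquotient $V$ of a finite power of $\bD$. This has two consequences. First, inclusions between such subquotients induce injections on $H^1(G_p,-)$. Second, $\Frob_p-1$ is injective on $V^{I_p}$, and so bijective, since $V^{I_p}$ is a union of finite stable submodules. By inflation-restriction we may then replace $I_p$ by $G_p$ in the definition of $\Sel_\F$ and $\Sel_\G$.

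Put $W=(\bD_\F+\bD_\G)/\bD_\G$. A class in $\Sel_\F$ comes locally from $H^1(G_p,\bD_\F)$. Its image in $H^1(G_p,\bD/\bD_\G)$ therefore lies in the submodule $H^1(G_p,W)$, and this image vanishes exactly when the class lies in $\Sel_\G$. Dualizing, we get an exact sequence
\begin{equation}\label{cyclic}
H^1(G_p,W)^\vee\longrightarrow\Sel_\F^\vee\longrightarrow(\Sel_\F\cap\Sel_\G)^\vee\longrightarrow0.
\end{equation}
The third term is a quotient of both $\Sel_\F^\vee$ and $\Sel_\G^\vee$. By \hyp{GCD} it vanishes at every height one prime. It remains to show that the first term is cyclic.

Let $\n$ be the maximal ideal of $\II[[\Gamma]]$. A set of $s$ generators of $\n$ embeds $W/W[\n]$ in $W^s$. So a class in $H^1(G_p,W)[\n]$ dies in $H^1(G_p,W/W[\n])$, and comes from $H^1(G_p,W[\n])$. Now $W[\n]$ is the character $\bar\delta_3/\bar\delta_4=\bar\psi_1/\bar\psi_0$. It is non-trivial, and it differs from $\bar\eps$ because it is unramified. By local duality and Tate's local Euler characteristic formula, $H^1(G_p,W[\n])$ has dimension one. Nakayama's lemma for compact modules shows that $H^1(G_p,W)^\vee$ is cyclic.

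The argument for $\Sel_\G$ is the same, with $W=(\bD_\F+\bD_\G)/\bD_\F$ and the character $\bar\delta_2/\bar\delta_1=\bar\psi_0/\bar\psi_1$.\qed

\begin{remark}
This proof uses only \hyp{Irr}, \hyp{$p$-Dist-GSp4} and \hyp{Yos-Neb}. It applies to any local conditions on $\Sigma_0$ that are the same for the two Selmer groups, for instance the unramified ones.
\end{remark}

\appendix
\section{Two standard facts}

\begin{lemma}\label{dense}
For every branch $\eta$, a non-zero element of $\T/\eta$ is non-zero at some regular point of $\T/\eta$.
\end{lemma}

\begin{proof}
Such an element divides a non-zero $h\in\Lambda$, namely the constant term of an integral equation of least degree. By Weierstrass preparation in one variable at a time, $h$ is non-zero at some regular weight: choose $k_2$ first and then $k_1$. As $\T/\eta$ is a finite extension of $\Lambda$, some point lies over this weight.
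\end{proof}

\begin{lemma}\label{domain}
The ring $\II_\F\hat\otimes_\OO\II_\G$ is a domain.
\end{lemma}

\begin{proof}
The specialization $\II_\F\to\OO$ at $f_0$ has a kernel of height one, at which the completed local ring is $\OO[1/p][[u]]$. Let $A_n$ be the image of $\II_\F$ modulo $u^n$. It is a finite $\OO$-module, and $\II_\F$ embeds in $\varprojlim A_n$. As a topological $\OO$-module, $\II_\G$ is a product of copies of $\OO$, so completed tensor product with it preserves this injection. Hence $\II_\F\hat\otimes_\OO\II_\G$ embeds in $\varprojlim(A_n\otimes_\OO\II_\G)\subset\II_\G[1/p][[u]]$, which is a domain.
\end{proof}

\end{document}
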